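\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Existence and stability of maximal spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a flat, stably causal spacetime with no extension that is
maximal among stably causal spacetimes, among strongly causal ones, or
among distinguishing ones. This answers Geroch's existence question
negatively for all three conditions. We also answer Manchak's question
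on the stability of inextendibility: there is an inextendible flat
metric which has extendible flat metrics in each of its fine $C^k$
neighborhoods. Both examples exist in every dimension $n\ge2$. For
globally hyperbolic spacetimes, we prove that inextendibility is stable
in the fine $C^1$ topology.
\end{abstract}
\maketitle

An incomplete geodesic indicates a singularity only if the spacetime
cannot be enlarged, and so it is customary to assume that spacetimes
are inextendible. The usual justification is that, by Zorn's lemma,
every spacetime has an inextendible extension. In 1970 Geroch
\cite[Appendix B]{G1} asked what becomes of this picture when only
spacetimes from a given class $\mathcal P$ are admitted. In particular,
does every member of $\mathcal P$ have an extension that is maximal in
$\mathcal P$? Zorn's lemma still applies to vacuum spacetimes, to the
energy conditions, and to spacetimes without closed causal curves. It
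does not apply to the stronger causality conditions, which can be lost
in an increasing union; see Low \cite{Low}. To our knowledge, the
question has remained open for all of these conditions. Manchak
\cite{M2} gives a survey of this circle of problems.

A second question concerns perturbations. Hawking and Ellis
\cite[p.~197]{HE} argued that a property of spacetime should persist
under small changes of the metric if it is to have physical meaning.
The stability of geodesic completeness in the fine $C^k$ topologies has
been studied in detail \cite[Chapter 7]{BEE}, but little is known about
inextendibility. Manchak \cite{M1} raised this problem and showed that
maximality \emph{relative to certain subcollections} of spacetimes is
unstable. His result leaves open the stability of inextendibility
itself.

We answer both questions with flat examples. Theorem~\ref{T:exist}
gives a stably causal spacetime that has no maximal extension among
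distinguishing, strongly causal, or stably causal spacetimes.
Theorem~\ref{T:unstable} shows that inextendibility is unstable in
every fine $C^k$ topology, even under flat perturbations.
Theorem~\ref{T:stable} shows that for $k\ge1$ this instability cannot
occur at a globally hyperbolic metric.

The examples are obtained by gluing strips of the Minkowski plane
according to a piecewise affine map. We describe them in
\S\ref{S:def}. In \S\ref{S:geod} we control their extensions by
following the geodesics that approach their singularities. The
existence question is treated in \S\ref{S:exist}, where we use an idea
of Andr\'eka, Madar\'asz, Manchak, N\'emeti and Sz\'ekely \cite{AMMNS}:
causal curves can be stopped by removing a fractal set, and extensions
are then forced to put parts of that set back. The stability question
occupies \S\ref{S:unstable} and \S\ref{S:stable}. In \S\ref{S:remarks}
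we discuss related constructions and list the cases we have not
settled.

\section{Basic definitions and examples}\label{S:def}

A \emph{spacetime} is a connected, Hausdorff, time-oriented, smooth
Lorentzian manifold of dimension $n\ge2$. We write $x\to\infty$ when
$x$ leaves every compact subset.

\begin{definition}[Extension]
An \emph{extension} of $M$ is a spacetime $N$ of the same dimension
together with an isometric embedding $M\to N$, which we usually treat
as an inclusion. It is \emph{proper} if $N\ne M$. We call $M$
\emph{extendible} if it has a proper extension, and
\emph{inextendible} otherwise. A member of a class $\mathcal P$ is
\emph{maximal in $\mathcal P$} if it has no proper extension in
$\mathcal P$.
\end{definition}

\begin{definition}[Causality conditions]
A spacetime is \emph{causal} if it has no closed causal curve. It is
\emph{strongly causal at $q$} if every neighborhood $U$ of $q$ contains
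a neighborhood $V$ of $q$ such that all causal curves with both
endpoints in $V$ lie in $U$. It is \emph{distinguishing at $q$} if the
same holds for curves with one endpoint at $q$ and the other in $V$. It
is \emph{stably causal} if some metric with strictly wider light cones
is causal.
\end{definition}

We use the following standard facts \cite{HE,MS}. Each of the
conditions globally hyperbolic, stably causal, strongly causal,
distinguishing and causal implies the next. A spacetime is
distinguishing at all points if and only if both $q\mapsto I^+(q)$ and
$q\mapsto I^-(q)$ are injective. It is stably causal if and only if it
has a \emph{time function}, that is, a continuous function that
increases strictly along future causal curves.

\begin{definition}[Fine topologies]
Fix a complete Riemannian metric $h$ on $M$. A basic \emph{fine $C^k$
neighborhood} of $g$ consists of the Lorentzian metrics $g'$ such that
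$|(\nabla^h)^j(g'-g)|_h<\delta$ for all $j\le k$, where $\delta$ is a
positive continuous function on $M$.
\end{definition}

\begin{definition}[Exit geodesic]
An \emph{exit geodesic} of an extension $M\subset N$ is a geodesic
$\gamma:[0,1]\to N$ with $\gamma([0,1))\subset M$ and
$\gamma(1)\notin M$.
\end{definition}

Since $N$ is Hausdorff, $\gamma(r)$ has no accumulation point in $M$ as
$r\to1$. The next two lemmas are well known.

\begin{lemma}\label{L:exit}
Every proper extension has a timelike exit geodesic.
\end{lemma}

\begin{proof}
Call two points of $N$ equivalent if they are joined by a chain of
timelike geodesic segments, with no condition on their time directions.
The classes are open, so there is only one. Join a point of $M$ to a
point outside $M$ and stop at the first point outside $M$.
\end{proof}

\begin{lemma}\label{L:glue}
Let $M$ and $P$ be spacetimes of the same dimension and let
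$V\subset M$ be open and non-empty. Let $\psi:V\to P$ be an isometric
embedding that preserves time orientation, is not onto, and has closed
graph in $M\times P$. Then $M\cup_\psi P$ is a proper extension of $M$.
\end{lemma}

\begin{proof}
Only the Hausdorff property needs proof. If $x\in M$ and $q\in P$ are
not identified, then a product neighborhood of $(x,q)$ misses the
graph. Its factors are disjoint neighborhoods of $x$ and $q$ in the
quotient.
\end{proof}

\begin{definition}[Suspension]
Let $L$ be a countable disjoint union of copies of $\R$, and let
$S,S'\subset L$ meet each copy in a finite set. Let
$T:L\setminus S\to L\setminus S'$ be a bijection that sends each
component onto a component by an increasing affine map. We assume that
$T$ does not extend affinely across any point of $S$; the same is then
true of $T^{-1}$ and $S'$.

Give the \emph{strips} $L\times[0,1]$ the metric $-2\,dx\,dy$, with
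future cone $\dot x,\dot y\ge0$. Delete the \emph{corners}
$S\times\{1\}$ and $S'\times\{0\}$, and identify $(x,1)$ with $(Tx,0)$.
Across the resulting \emph{seams} we continue the coordinates by
\begin{equation}\label{E:seam}
(x,1+t)\longmapsto\big(Tx,\ t/T'(x)\big),
\end{equation}
which preserves the metric. We obtain a flat Lorentzian surface
$\Sigma_T$. The \emph{suspension} of $T$ is
$X_T=\Sigma_T\times\T^{n-2}$, where $\T^{n-2}$ is a flat torus with
coordinate $z$.
\end{definition}

We also speak of strips, seams and corners in $X_T$. The parameter $y$
is non-decreasing along future causal curves inside a strip, so these
curves cross seams only upwards. By \eqref{E:seam}, when a geodesic
crosses a seam upwards, $\dot y$ is divided by the slope of $T$.
Geodesics tangent to $\partial_y$ are called \emph{vertical}. They
follow the orbits of $T$.

\subsection{Examples}
Both of the following suspensions are connected.

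\begin{example}[Two halves of Misner space]\label{Ex:0}
Let $L=\R$, with $Tx=x/2$ for $x<0$ and $Tx=2x$ for $x>0$. Denote the
suspension by $X_0$. The function
\[
\tau=\begin{cases}x(1-y/2),&x\le0,\\ x(1+y),&x\ge0,\end{cases}
\]
is continuous on $X_0$ and satisfies $|x|\le2|\tau|$. Off the null
hypersurface $H=\{x=0\}=\{\tau=0\}$ it is smooth, with
$\partial_x\tau>0$ and $\partial_y\tau>0$. Hence $\tau$ is
non-decreasing along future causal curves, and strictly increasing off
$H$.
\end{example}

\begin{example}[A chain of traps]\label{Ex:1}
Let $L=\R\times\Z$. For $j\ge1$ put
\[
T(x,j)=\begin{cases}
(x,\,j+1),&x<-2,\\
(x/2,\,j),&-2<x<0,\\
(x-2,\,j+1),&0<x<1,\\
(x-1,\,j+1),&x>1.
\end{cases}
\]
Put $T(x,0)=(x-1,1)$ for $x<0$ and $T(x,0)=(x,1)$ for $x>0$, and let
$T(x,j)=(x,j+1)$ for $j<0$. Denote the suspension by $X_1$. We call the
branch of slope $1/2$ on line $j$ the \emph{$j$-th trap}. A forward
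orbit that enters a trap never leaves it.
\end{example}

\section{Geodesics and extensions of $X_T$}\label{S:geod}

Let $f:\R^n\to T_qN$ be a frame of a spacetime $N$ and let $v\in\R^n$.
We denote by $\Phi_v(f)$ the parallel transport of $f$, for unit time,
along the geodesic with initial velocity $f(v)$. It is defined and
smooth for $f$ near any given frame and $v$ small. On $X_T$ we use the
\emph{adapted frames}
\[
(a\partial_x,\ a^{-1}\partial_y,\ \partial_{z_1},\dots,
\partial_{z_{n-2}}),\qquad a>0.
\]
Under parallel transport, $a$ is constant inside a strip and is
multiplied by $T'$ on crossing a seam upwards.

\begin{lemma}\label{L:corner}
Let $M\subset X_T$ be a connected open set containing all points of
$X_T$ with $y\notin[1/4,3/4]$, and let $N$ be an extension of $M$. Then
no exit geodesic tends to a corner from the interior of a strip.
\end{lemma}

\begin{proof}
Suppose that an exit geodesic $\gamma$ tends to the corner $(s,1,z)$.
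Lower corners are handled in the same way, using $T^{-1}$. The adapted
frame with $a=1$ is parallel along the last part of $\gamma$, so it
converges to a frame $f_0$ at $\gamma(1)$.

Fix a small $t>0$. For small $u$, continuity shows that
$\Phi_{(u,-t,0)}(f_0)$ is the adapted frame with $a=1$ at
$(s+u,1-t,z)$. If $u\ne0$, it follows that
\[
f_u=\Phi_{(0,2t,0)}\Phi_{(u,-t,0)}(f_0)
\]
is the adapted frame with $a=T'(s+u)$ at the point
$\big(T(s+u),\,t/T'(s+u),\,z\big)$. As $u\to0$ from either side, these
frames converge to frames at points of $M$. Both limits are equal,
because the displayed expression is continuous in $u$ and $N$ is
Hausdorff. Thus the one-sided values and the one-sided slopes of $T$ at
$s$ agree, contrary to our assumption on $T$.
\end{proof}

\begin{proposition}\label{P:inext}
Suppose that $X_T$ is connected, and that every infinite forward or
backward orbit of $T$ either eventually stays in a bounded subset of
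one line, or eventually uses only branches of slope $1$. Then $X_T$ is
inextendible.
\end{proposition}

\begin{proof}
Suppose that $N$ is a proper extension. We first claim that no exit
geodesic is vertical. If such a geodesic crossed finitely many seams,
it would tend to a corner, contradicting Lemma~\ref{L:corner}. So it
follows an infinite orbit. In the first case of the hypothesis its
points with $y=1/2$ accumulate in $X_T$. In the second case $\dot y$ is
eventually constant, and its parameter interval is infinite. Both are
impossible, which proves the claim. Geodesics with constant $y\in(0,1)$
are complete, so they do not exit either.

Now take a timelike exit geodesic $\gamma$, put $p=\gamma(1)$, and let
$f(r)$ be a parallel frame along $\gamma$ that is adapted for $r<1$.
Let $\Psi_r(u,t,w)$ be the base point of
$\Phi_{(0,t,0)}\Phi_{(u,0,w)}(f(r))$. Then $\Psi_1(0)=p$ and
$d\Psi_1(0)=f(1)$ is invertible. By the implicit function theorem, $p$
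is in the image of $\Psi_r$ for all $r$ near $1$. Choose such an $r<1$
with $\gamma(r)$ off the seams. By the first paragraph, the image of
$\Psi_r$ lies in $X_T$. This contradicts $p\notin X_T$.
\end{proof}

\section{Causality conditions and maximal extensions}\label{S:exist}

\begin{theorem}\label{T:exist}
For every $n\ge2$ there is a flat, stably causal, $n$-dimensional
spacetime $M$ with the following property. Let $\mathcal P$ be the
class of distinguishing, of strongly causal, or of stably causal
spacetimes. Then no extension of $M$, proper or not, is maximal in
$\mathcal P$.
\end{theorem}

\begin{remark}
All extensions of $M$ will turn out to be flat. The theorem therefore
remains true if the members of $\mathcal P$ are also required to
satisfy the vacuum equations or any of the usual energy conditions.
\end{remark}

We obtain $M$ by removing from $X_0$ the product of a Cantor set and
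$\T^{n-2}$.

\subsection{A Cantor set}
In the $(s,t)$-plane let $R=[-1,1]\times[-\kappa,\kappa]$, where
$\kappa=10^{-3}$. For each integer $k$ with $|k|\le10$, let
$m_k\in\{-2,\dots,2\}$ be congruent to $k$ modulo $5$, and put
\[
\sigma_k(q)=\frac q{10}+\Big(\frac k{20},\ \frac{m_k\kappa}3\Big).
\]
The $21$ rectangles $\sigma_k(R)$ have width $1/5$ and height
$\kappa/5$, and they lie in the interior of $R$. They are pairwise
disjoint, since two of their centers differ by at least $1/4$ in $s$ or
by at least $\kappa/3$ in $t$. The \emph{rectangles of level $m$} are
the images of $R$ under compositions of $m$ of these maps. Let $K$ be
the set of points that lie in a rectangle of every level. It is
compact, and it has area zero because $21/100<1$.

\begin{lemma}\label{L:cantor}
The set $K$ has the following properties.
\begin{enumerate}
\item It meets the graph $s=u(t)$ of every $3$-Lipschitz function
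$u:[-\kappa,\kappa]\to\R$ with $|u(0)|\le1/2$.
\item There are $c,C>0$ such that any two points of $\R^2\setminus K$
at distance $d\le c$ are joined in $\R^2\setminus K$ by a path of
length at most $Cd$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $k$ with $|u(0)-k/20|\le1/40$. Then
$|u(m_k\kappa/3)-k/20|\le1/40+3\kappa<1/20$. So the image of the graph
under $\sigma_k^{-1}$ contains a graph satisfying the same hypotheses.
By induction the graph meets a rectangle of every level, and hence it
meets $K$.

(2) Removing the interiors of the $\sigma_k(R)$ from $R$ leaves a
connected polygon disjoint from $K$. Let $C_0$ be its intrinsic
diameter. A point of $R\setminus K$ lies in a rectangle of some last
level $m$. Moving out one level at a time, we join it to $\partial R$
by a path that misses $K$ and has length at most
$C_0\sum_{j\le m}10^{-j}$. So $R\setminus K$ has finite intrinsic
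diameter $C_1$.

Let $c=\operatorname{dist}(K,\partial R)$. If the segment between the
two given points misses $K$, we use it. Otherwise both points are
within $d$ of some $q\in K$. Take the largest $m$ with
$d\le c\,10^{-m}$. Both points lie in the rectangle of level $m$
containing $q$, where they are joined off $K$ by a path of length at
most $2C_110^{-m}\le20C_1d/c$.
\end{proof}

On the strip of $X_0$ introduce the coordinates
\[
s=4\big(x-y+\tfrac12\big),\qquad t=4\big(x+y-\tfrac12\big).
\]
Then $R$ lies in the region $1/4<y<3/4$. We define
\[
M=X_0\setminus(K\times\T^{n-2}).
\]
This is a dense open subset of $X_0$ whose complement has measure zero.
By Lemma~\ref{L:cantor}(2), nearby points of $M$ are joined in $M$ by
paths of length comparable to their coordinate distance. In particular
$M$ is connected.

\begin{lemma}\label{L:sc}
The spacetime $M$ is stably causal.
\end{lemma}

\begin{proof}
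The future causal vectors of $X_0$ satisfy
\begin{enumerate}
\item[(a)] $d\tau>0$ at points where $|\tau|\ge1/100$;
\item[(b)] $2\,dx+dy>0$ and $dx+2\,dy>0$, or equivalently
$|ds|<3\,dt$.
\end{enumerate}
At a point of the seam, (b) holds in the coordinates of both sides.
These are open conditions, so some metric $g^+$ with strictly wider
cones also satisfies them. Suppose that $c$ is a closed future
$g^+$-causal curve in $M$. Applying (a) at the extrema of $\tau$ on $c$
gives $|\tau|<1/100$, and so $|x|<1/50$, along $c$.

Extend $T^{-1}$ by $T^{-1}(0)=0$. On the part of $\{|\tau|<1/100\}$
where $t\ne0$, consider the function equal to $x+y$ for $t>0$ and to
$T^{-1}(x)+y+1$ for $t<0$. It is continuous across the seam, and by (b)
it increases strictly along future $g^+$-causal curves. Hence $c$ meets
$\{t=0\}$, and it does so at a point with $|s|=8|x|<1/2$.

By (b), $t$ increases strictly along $c$ while $|t|\le\kappa$. Since
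$c$ is closed, it crosses this whole zone, and the crossing projects to
the graph of a $3$-Lipschitz function of $t$. By
Lemma~\ref{L:cantor}(1), $c$ meets $K\times\T^{n-2}$, a contradiction.
\end{proof}

\subsection{The extensions of $M$}

\begin{proposition}\label{P:rigid}
Every extension of $M$ is isometric to an open subset of $X_0$
containing $M$, by an isometry that is the identity on $M$.
\end{proposition}

\begin{proof}
Let $\iota:M\to N$ be an extension. Let $M'$ be the union of the open
sets between $M$ and $X_0$ to which $\iota$ extends as a local
isometry. Since $M$ is dense, these extensions agree and define a local
isometry $\iota:M'\to N$. It is injective. Otherwise two disjoint open
sets would map diffeomorphically onto the same set, and the images of
their dense open intersections with $M$ would meet.

Suppose that $\iota(M')\ne N$. Let $\gamma:[0,1)\to M'$ correspond to a
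timelike exit geodesic, with endpoint $p\in N$.

\emph{Step 1: $\gamma$ converges to a point $q\in X_0\setminus M'$.}
Suppose that $\gamma$ is future directed and crosses the seam
infinitely often. If $x>0$ at some time, each later crossing halves
$\dot y$, and the parameter interval is infinite. Otherwise $x$ is
negative and non-decreasing, and the points of $\gamma$ with $y=1/8$
accumulate in $M$. Both cases are impossible. For past directed
$\gamma$ the same argument applies with the signs of $x$ exchanged.
Hence $\gamma$ ends with a straight segment in the strip. Its limit $q$
is not a corner, by Lemma~\ref{L:corner}, and it is not in $M'$.

\emph{Step 2: $\iota$ extends to a neighborhood of $q$.}
Use affine coordinates near $q$ and any coordinates near $p$. As a
local isometry with flat domain, $\iota$ satisfies
\begin{equation}\label{E:iso}
\partial_a\partial_b\iota^k
=-\Gamma^k_{lm}(\iota)\,\partial_a\iota^l\,\partial_b\iota^m .
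\end{equation}
The coordinate frame is parallel along $\gamma$, so $(\iota,d\iota)$
converges along $\gamma$ to some $(p,A)$. By density, there are points
$q_j\in M$ tending to $q$ at which $(\iota,d\iota)\to(p,A)$.

Let $\mathcal N$ be a compact coordinate neighborhood of $(p,A)$. By
\eqref{E:iso}, along a path of unit coordinate speed in $M$ the pair
$(\iota,d\iota)$ moves at bounded speed for as long as it stays in
$\mathcal N$. Every point of $M$ close to $q$ is joined in $M$ by a
short path to a point $q_j$ with $j$ large. Therefore
$(\iota,d\iota)\in\mathcal N$ on $M\cap B$, for some ball $B$ around
$q$.

Differentiating \eqref{E:iso}, we see that each derivative of $\iota$
is bounded on $M\cap B$. By Lemma~\ref{L:cantor}(2), $\iota$ and each
of its derivatives is then Lipschitz on $M\cap B'$ for a smaller ball
$B'$, and so extends to a Lipschitz function on $B'$. Since
$B'\setminus M$ has measure zero, the extended derivatives are the weak
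derivatives of the extended map. Thus $\iota$ extends smoothly to $B'$,
and it is a local isometry there by continuity. This gives $q\in M'$,
contradicting Step~1.
\end{proof}

\subsection{Causality near $H$}

\begin{lemma}\label{L:nondist}
If $N\subset X_0$ is open and contains both $M$ and $\{x<0\}$, then $N$
is not distinguishing.
\end{lemma}

\begin{proof}
Let $q_1=(0,y_1,z)$ and $q_2=(0,y_2,z)$, where
$\{y_1,y_2\}=\{1/8,7/8\}$. Both points lie in $M$. If $r\in I^-(q_1)$,
then the open set $I^+(r)$ contains $(-\eps,y_1,z)$ for small
$\eps>0$. From this point follow the vertical geodesic across the seam
to $(-\eps/2,y_2,z)$, and then follow $\partial_x$ to $q_2$. This is a
future causal curve in $N$, so $r\in I^-(q_2)$. By symmetry
$I^-(q_1)=I^-(q_2)$.
\end{proof}

\begin{lemma}\label{L:germ}
Let $N$ and $N'$ be open sets between $M$ and $X_0$ that agree in the
band $\{|\tau|<\eta\}$, where $\eta>0$. If $N$ is distinguishing,
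strongly causal, or stably causal, then so is $N'$.
\end{lemma}

\begin{proof}
Since $\tau$ is monotone, a causal curve with both endpoints in one of
the sets $\{\tau>0\}$, $\{\tau<0\}$, $\{|\tau|<\eta\}$ stays in that
set. On the first two sets $\tau$ is a time function, so $N'$ is
strongly causal at every point off $H$. At a point of $H$, the
distinguishing and strong causality conditions involve only curves in
the band. They therefore hold in $N'$ if they hold in $N$.

Suppose that $N$ has a time function $u$. Composing it with a bounded
increasing function, we may assume $|u|\le1$. Let $\chi:\R\to[0,1]$ be
$C$-Lipschitz, with compact support in $(-\eta,\eta)$ and $\chi(0)=1$.
The function $u'=(C+1)\tau+\chi(\tau)u$ is well defined and continuous
on $N'$. Along a future causal segment in the band ending at $q$, its
increment satisfies
\[
\Delta u'\ge\Delta\tau+\chi(\tau(q))\,\Delta u .
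\]
This is positive, since $\Delta\tau=0$ forces $\tau(q)=0$. Off the
support of $\chi\circ\tau$ we have $u'=(C+1)\tau$. Hence $u'$ is a time
function on $N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
The spacetime $M$ is flat, and it is stably causal by
Lemma~\ref{L:sc}. Let $N\in\mathcal P$ be an extension of $M$. By
Proposition~\ref{P:rigid} we may assume $M\subset N\subset X_0$. Since
$N$ is distinguishing, Lemma~\ref{L:nondist} provides a point
$q\in X_0\setminus N$ with $\tau(q)<0$. Put $\eta=|\tau(q)|/2$ and
$N'=N\cup\{\tau<-\eta\}$. This open set contains $q$, and it is
connected because $M$ is connected and dense. By Lemma~\ref{L:germ},
$N'$ is a proper extension of $N$ in $\mathcal P$.
\end{proof}

\section{Perturbations of inextendible spacetimes}\label{S:unstable}

\begin{theorem}\label{T:unstable}
For every $n\ge2$, the flat spacetime $(X_1,g)$ of Example~\ref{Ex:1}
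is causal and inextendible. For every $k$, each fine $C^k$ neighborhood
of $g$ contains a flat, causal metric $g'$ such that $(X_1,g')$ has a
proper extension. This extension can be taken flat and causal.
\end{theorem}

\begin{remark}
Maximality in $\mathcal P$ is therefore unstable for every class
$\mathcal P$ that contains the flat causal spacetimes. This includes
the class of all spacetimes and the class of vacuum spacetimes.
\end{remark}

A vertical geodesic in a trap comes arbitrarily close to the branch
that leads to the next trap. We will push a whole interval of such
geodesics through all the traps in finite affine time.

\begin{lemma}\label{L:X1}
The spacetime $(X_1,g)$ is inextendible.
\end{lemma}

\begin{proof}
An infinite forward orbit either enters a trap and stays there, or uses
only branches of slope $1$. A backward orbit uses each trap finitely
many times, since $|x|$ doubles at each use, and it visits finitely
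many lines with $j\ge1$. So Proposition~\ref{P:inext} applies.
\end{proof}

\subsection{A family of flat metrics}
Choose a compactly supported smooth function $\omega$ on $\R$ with
$\omega=1$ on $[-5,5]$. Let $\omega_j(x)$ be the value of $\omega$ at
the first coordinate of $T(x,j)$. It equals $1$ for $|x|\le4$, so it
extends smoothly across $S$. Choose a smooth $\chi:[0,1]\to[0,1]$ with
$\chi=0$ on $[0,1/3]$ and $\chi=1$ on $[2/3,1]$.

Given a summable sequence of positive numbers $\eps_1,\eps_2,\dots$,
put $b_j=\sum_{i>j}\eps_i$ for $j\ge0$ and $b_j=0$ for $j<0$. On the
$j$-th strip define
\[
\beta=b_{j-1}\,\omega(x)\big(1-\chi(y)\big)+b_j\,\omega_j(x)\chi(y),
\qquad g'=-2\,d(x+\beta)\,dy+|dz|^2 .
\]
Across a seam of slope $1$, both $\beta$ and $dy$ continue smoothly.
Near the seam of a trap, $d\beta=0$ on both sides. Hence $g'$ is a
smooth tensor on $X_1$.

\begin{lemma}\label{L:small}
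Let $\mathcal U$ be a fine $C^k$ neighborhood of $g$. There are
$\delta_j\in(0,1/2)$ such that, if $\eps_j\le\delta_j$ for all $j\ge1$,
then $g'$ is a flat, causal metric in $\mathcal U$. The metric $g$ is
also causal.
\end{lemma}

\begin{proof}
We have $g'-g=\sum_{j\ge0}b_jq_j$, where $q_j$ is a fixed smooth tensor
supported in the strips $j$ and $j+1$. It vanishes for large $|x|$ and
near the corners, so its support is compact. These supports are locally
finite. So there are $c_j\in(0,1)$ such that the conditions
$b_j\le c_j$, $j\ge0$, imply $g'\in\mathcal U$ and
$|\partial_x\beta|<1/2$. These conditions hold if we take
$\delta_j=2^{-j}\min(c_0,\dots,c_{j-1})$.

Now $x'=x+\beta$, $y$ and $z$ are coordinates on each strip, so $g'$ is
flat. Inside a strip, $x'$ and $y$ are non-decreasing along future
causal curves and $x'+y$ is strictly increasing. The index $j$ never
decreases at a seam. A closed causal curve would therefore stay in one
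strip, with $j\ge1$, and cross the seam of its trap. But there $x'$
jumps from $x+b_j$ to $x/2+b_{j-1}$, which is strictly larger because
$x<0$. So $g'$ is causal. The same argument with $\beta=0$ applies to
$g$.
\end{proof}

\subsection{Escaping geodesics}
Let $I_1=[1/3,2/3]$. Given a compact interval $I_j\subset(0,1)$, choose
an integer $n_j$ so that $\eps_j=2^{-n_j}$ is smaller than both
$\delta_j$ and $\min I_j$, and put
\[
I_{j+1}=\eps_j(I_j-\eps_j)\subset(0,1).
\]
Let $g'$ be the metric defined by this sequence. Its vertical geodesics
are the curves on which $x'$ and $z$ are constant in each strip.

\begin{lemma}\label{L:pass}
Let $j\ge1$ and $a\in I_j$. The vertical $g'$-geodesic entering the
$j$-th strip at $x=-2+a$ traverses this strip $n_j+1$ times. It then
enters the next strip at $x=-2+\eps_j(a-\eps_j)$. As $a$ ranges over
$I_j$, the traversals sweep out disjoint rectangles in the coordinates
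$(x',y)$, of height $1$ and widths $2^{-m}|I_j|$, $0\le m\le n_j$.
\end{lemma}

\begin{proof}
Write $\eps=\eps_j$ and $u=-2+a-\eps$, so that $u\in(-2,-1)$. In the
region $|x|\le4$, one traversal increases $x$ by $b_{j-1}-b_j=\eps$. We
claim that the $m$-th traversal starts at $x=\eps+2^{-m}u$, and so ends
at $2\eps+2^{-m}u$. This holds for $m=0$. If $m<n_j$, then
$2^{-m}u<-2\eps$. The endpoint then lies in $(-2,0)$, and $T$ halves
it, giving the claim for $m+1$.

For $m=n_j$ the endpoint is $\eps(2+u)=\eps(a-\eps)\in(0,1)$, and $T$
sends it to the stated point of the next strip. The rectangles are
disjoint because the intervals $2^{-m}(-2,-1)$ are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:unstable}]
By Lemmas~\ref{L:X1} and~\ref{L:small}, it remains to extend $g'$. Let
$V\subset X_1$ be the product of $\T^{n-2}$ with the union of the open
rectangles of Lemma~\ref{L:pass}, for all $j\ge1$, and the open seam
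intervals between consecutive ones.

A rectangle of width $w$ and height $1$ is isometric, by a boost, to
one of width $|I_1|$ and height $w/|I_1|$. By \eqref{E:seam} these
isometries fit together along the seams. They define an isometric
embedding $\psi$ of $(V,g')$ into
\[
P=\operatorname{int}I_1\times(0,\infty)\times\T^{n-2},
\quad\text{with metric }-2\,du\,dv+|dz|^2 .
\]
Its image is $\{v<A\}$, where $A\le2|I_1|^{-1}\sum_j|I_j|$. This is
finite because $|I_{j+1}|\le|I_j|/2$.

Suppose that $\psi(x_m)$ converges in $P$. If the limit has $v<A$, then
$x_m$ converges to its preimage. If it has $v=A$, then $x_m$ lies in
strips of index tending to infinity, and has no limit in $X_1$. So the
graph of $\psi$ is closed, and Lemma~\ref{L:glue} gives a proper flat
extension of $(X_1,g')$. A future causal curve that enters $\{v\ge A\}$
stays there, and $P$ is causal. Hence the extension is causal.
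\end{proof}

\section{Globally hyperbolic spacetimes}\label{S:stable}

\begin{theorem}\label{T:stable}
If $(M,g)$ is globally hyperbolic and inextendible, then all metrics in
some fine $C^1$ neighborhood of $g$ are inextendible.
\end{theorem}

We will choose a neighborhood $\mathcal U$ of $g$ and turn a proper
extension of any $g'\in\mathcal U$ into one of $g$. Since $\mathcal U$
is chosen before the extension, we first need a bound on extensions
that depends only on $g$.

\subsection{Boundary charts}
There is a globally hyperbolic metric $g^+$ whose cones are strictly
wider than those of $g$ \cite{G2,BM}. For each compact $Z\subset M$,
the $g^+$-causal curves with endpoints in $Z$ lie in a compact set and
have bounded $h$-length \cite{MS}. Let $\mathcal U_0$ be the set of
metrics $g'$ whose causal vectors are $g^+$-timelike and whose
Levi-Civita connection satisfies $|\nabla^{g'}-\nabla^g|_h<1$. It is a
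fine $C^1$ neighborhood of $g$.

The chart in the next lemma is a simple form of Sbierski's boundary
chart \cite[Proposition 2.2]{Sb}. What we add is the uniform bound.

\begin{lemma}\label{L:chart}
There is a locally bounded function $D:M\to[1,\infty)$ with the
following property. If $g'\in\mathcal U_0$ is extendible, then there
are connected open sets $\Omega\subset M$ and $Q\subset\R^n$, a smooth
Lorentzian metric $b$ on $Q$ for which $\partial_0$ is timelike, and an
isometric embedding $\phi:(\Omega,g')\to(Q,b)$ such that:
\begin{enumerate}
\item $0\in Q$ is a boundary point of $\phi(\Omega)$;
\item the graph of $\phi$ is closed in $M\times Q$;
\item $\|d\phi_x\|$ and $\|d\phi_x^{-1}\|$ are at most $C\,D(x)$, for
some constant $C$.
\end{enumerate}
The norms are taken with respect to $h$ and the Euclidean metric.
\end{lemma}

\begin{proof}
Exhaust $M$ by compact sets $Z_m\subset\operatorname{int}Z_{m+1}$. By
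Gronwall's inequality, there are constants $1\le D_1\le D_2\le\cdots$
such that $D_m$ bounds the norm of $g'$-parallel transport, in either
direction, along all $g^+$-causal curves with endpoints in $Z_m$, for
all $g'\in\mathcal U_0$. Put $D(x)=D_m$ for the least $m$ with
$x\in Z_m$.

Let $N$ be a proper extension of $(M,g')$. Straighten the end of a
timelike exit geodesic. This gives coordinates of $N$ on a neighborhood
of a box $[-1,1]\times\overline B$, with $B\subset\R^{n-1}$ a ball
around $0$, such that $\partial_0$ is timelike, $0\notin M$, and $M$
contains both $[-1,0)\times\{0\}$ and $\{-1\}\times\overline B$. Let
$Q=(-1,1)\times B$, let $b$ be the metric of $N$, and let $\phi$ be the
coordinate map on
\[
\Omega=\{(s,w)\in Q: [-1,s]\times\{w\}\subset M\}.
\]
This set is open and connected, and (1) holds.

Suppose that $x_m\in\Omega$ converges in $M$ to $x$, and that
$\phi(x_m)\to(s,w)\in Q$. Then $x=(s,w)$ in $N$. The segments from the
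bottom of the box to the $x_m$ are $g^+$-timelike, with endpoints in a
compact subset of $M$. So they lie in a compact subset of $M$, which
also contains their limit $[-1,s]\times\{w\}$. Hence $x\in\Omega$,
proving (2).

For (3), write $d\phi_x$ as the composition of $g'$-parallel transport
down the segment below $x$, the coordinate differential at the bottom,
and $b$-parallel transport back up. The last two maps and their
inverses are bounded, by compactness of the box. If the bottom lies in
$Z_{m_0}$, the first map and its inverse are bounded by $D_{m_0}D(x)$.
\end{proof}

By (2), if $\phi(x)$ tends to a point of $Q\setminus\phi(\Omega)$, then
$x\to\infty$. We will combine this with an elementary observation.

\begin{lemma}\label{L:zero}
Let $O\subset P$ be open subsets of $\R^n$ and let $f\in C^k(O)$. If
$f$ and its derivatives of order at most $k$ tend to zero at each point
of $P\cap\partial O$, then the extension of $f$ by zero is $C^k$ on
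$P$.
\end{lemma}

\begin{proof}
Let $k\ge1$, let $q\in P\cap\partial O$, and let $x\in O$ be near $q$.
Integrate $df$ along the segment from $x$ towards $q$ until it first
meets $\partial O$. This gives $f(x)=o(|x-q|)$, so the extension has
derivative zero at $q$. Now use induction on $k$.
\end{proof}

\subsection{Choice of the neighborhood}
Let $\rho:M\to[1,\infty)$ be continuous and proper, and let $B_r$ be
the open ball of radius $r$ around $0\in\R^n$. Choose normal charts
\[
e_i:\overline B_2\to M,\qquad e_i(w)=\exp^g_{x_i}(L_iw),\qquad i\ge1,
\]
with the linear isomorphisms $L_i$ so small that
$\|de_i\|\le1/(\rho D)$ at every point. We arrange that the sets
$e_i(B_1)$ cover $M$ and that the sets $U_i=e_i(\overline B_2)$ are
locally finite. Let $(\chi_i)$ be a partition of unity with
$\operatorname{supp}\chi_i\subset e_i(B_1)$. Call $i$ and $j$
\emph{neighbors} if $U_i\cap U_j\ne\emptyset$; this includes $i=j$.

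Choose $A_i\ge i+1$ larger than each of the following quantities:
\begin{itemize}
\item the $C^i$ norm of $e_i^*g$ and the $C^0$ norm of its Christoffel
symbols;
\item the supremum of $D\,\|de_i^{-1}\|$ on $U_i$;
\item the number of neighbors $j$ of $i$ and, for each of them, the
$C^i$ norms of $\chi_j\circ e_i$ on $\overline B_2$ and of
$e_j^{-1}\circ e_i$ on $e_i^{-1}(\operatorname{supp}\chi_j)$.
\end{itemize}
We call a sequence \emph{moderate} if it is $O(A_i^m)$ for some $m$,
and \emph{negligible} if it is $O(A_i^{-m})$ for every $m$. Put
\[
\eps_j=A_j^{-1}\min\{A_i^{-i}: i\text{ is a neighbor of }j\}.
\]
Let $\mathcal U$ be the set of $g'\in\mathcal U_0$ such that, for every
$j$, the components and the Christoffel symbols of $e_j^*g'$ differ
from those of $e_j^*g$ by less than $\eps_j$. By local finiteness,
$\mathcal U$ is a fine $C^1$ neighborhood of $g$.

\subsection{Correction of the boundary chart}
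Let $g'\in\mathcal U$ be extendible and take $\Omega$, $Q$, $b$, $\phi$
from Lemma~\ref{L:chart}. Fix $r>0$ with $\overline B_{4r}\subset Q$
and write $\Omega_s=\phi^{-1}(B_s)$. We have no control over the higher
derivatives of $g-g'$, so $\phi_*g$ need not extend smoothly. We
therefore modify $\phi$.

\begin{lemma}\label{L:correct}
There is a smooth map $\psi:\Omega\to\R^n$ such that, as $x\to\infty$
in $M$ with $x\in\Omega_r$:
\begin{enumerate}
\item $\psi\circ\phi^{-1}-\mathrm{id}$ and its first derivatives at
$\phi(x)$ tend to zero;
\item $\psi$ is eventually a local diffeomorphism at $x$, and the
locally defined tensor $\psi_*g-b$ and each of its derivatives at
$\psi(x)$ tend to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants may depend on the extension and on the order of
differentiation, but not on the indices $i$ and $j$. We use the
standard interpolation inequality on $\overline B_2$,
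\begin{equation}\label{E:interp}
\|u\|_{C^k}\le c_k\,\|u\|_{C^0}^{1/2}\,\|u\|_{C^{2k}}^{1/2}.
\end{equation}

\emph{Step 1: local approximations.}
Put $F_j=\phi\circ e_j$. Where it is defined, $\|dF_j\|\le C/\rho$, and
this tends to zero uniformly as $j\to\infty$. If $j$ is large and $U_j$
meets $\Omega_{2r}$, then $U_j\subset\Omega_{3r}$. Indeed, along a
segment of $\overline B_2$ starting in $e_j^{-1}(\Omega_{2r})$, the map
$F_j$ is Lipschitz and moves by less than $r/2$ for as long as it is
defined. By Lemma~\ref{L:chart}(2), it is then defined on the whole
segment. Likewise $U_j\subset\Omega_{2r}$ if $j$ is large and $U_j$
meets $\Omega_r$.

Let $\mathcal J$ be the set of sufficiently large $j$ for which $U_j$
meets $\Omega_{2r}$. For $j\in\mathcal J$ define
\[
G_j:\overline B_2\to B_{4r},\qquad
G_j(w)=\exp^b_{F_j(0)}\big(dF_j(0)w\big).
\]
Each $C^k$ norm of $G_j$ is bounded independently of $j$. The rays
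$s\mapsto sw$ are geodesics of $e_j^*g$, so their acceleration for
$e_j^*g'=F_j^*b$ is $O(\eps_j)$. Hence $s\mapsto F_j(sw)$ has bounded
velocity and $b$-acceleration $O(\eps_j)$. It has the same initial data
as the $b$-geodesic $s\mapsto G_j(sw)$. Gronwall's inequality gives
$\|F_j-G_j\|_{C^0}=O(\eps_j)$.

The transformation law for Christoffel symbols gives
$\|F_j\|_{C^2}=O(A_j)$. By \eqref{E:interp}, for every neighbor $i$ of
$j$,
\begin{equation}\label{E:close}
\|F_j-G_j\|_{C^1}=O\big((A_j\eps_j)^{1/2}\big)=O\big(A_i^{-i/2}\big).
\end{equation}

\emph{Step 2: patching.}
Define
\[
\psi=\phi+\sum_{j\in\mathcal J}\chi_j\cdot(G_j-F_j)\circ e_j^{-1}.
\]
Consider the indices $i$ for which $U_i$ meets $\Omega_r$. With
finitely many exceptions, all neighbors of such an $i$ belong to
$\mathcal J$, and then
\[
\psi_i:=\psi\circ e_i
=\sum_j(\chi_j\circ e_i)\cdot(G_j\circ e_j^{-1}\circ e_i).
\]
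So $\psi_i$ takes values in $B_{4r}$ and each of its $C^k$ norms is
moderate. By \eqref{E:close}, $\|\psi_i-F_i\|_{C^1}$ is negligible. By
Lemma~\ref{L:chart}(3), $\|dF_i^{-1}\|\le CA_i$. These two estimates
prove (1). They also show that for large $i$ the differential $d\psi_i$
is invertible, with moderate inverse. Therefore each derivative of a
local inverse of $\psi_i$ is moderate.

Finally, consider
\[
E_i=e_i^*g-\psi_i^*b=(e_i^*g-e_i^*g')+(F_i^*b-\psi_i^*b).
\]
The first expression shows that each $C^k$ norm of $E_i$ is moderate.
The second shows that its $C^0$ norm is negligible. By
\eqref{E:interp}, each $C^k$ norm of $E_i$ is negligible. Locally
$\psi_*g-b=(\psi_i)_*E_i$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stable}]
Suppose that some $g'\in\mathcal U$ is extendible, and take $\phi$ and
$\psi$ as above. Define $\Theta:B_r\to\R^n$ to be $\psi\circ\phi^{-1}$
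on $\phi(\Omega_r)$ and the identity elsewhere. By
Lemmas~\ref{L:correct}(1) and~\ref{L:zero}, $\Theta$ is $C^1$, with
$\Theta(0)=0$ and $d\Theta(0)=\mathrm{id}$. So it maps a small ball
$B_s$ by a $C^1$ diffeomorphism onto a connected open set $P\subset Q$.

On the non-empty open set $V=\Omega_s$, the smooth map
$\psi=\Theta\circ\phi$ is an embedding into $P$. It omits $0$, and its
graph is closed in $M\times P$ by Lemma~\ref{L:chart}(2). Give $P$ the
Lorentzian metric equal to $\psi_*g$ on $\psi(V)$ and to $b$ elsewhere.
It is smooth by Lemmas~\ref{L:correct}(2) and~\ref{L:zero}.

If $s$ is small, $\partial_0$ is timelike for this metric, and
$d\Theta^{-1}\partial_0$ lies in the same $b$-cone as $\partial_0$.
Since $\Omega$ is connected, the $g^+$-timelike field
$\phi^{-1}_*\partial_0$ has a single time direction. Thus $\psi$
preserves time orientation when $P$ is oriented by $\partial_0$ or by
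$-\partial_0$. Lemma~\ref{L:glue} now gives a proper extension of
$(M,g)$, contrary to the hypothesis.
\end{proof}

\section{Final remarks}\label{S:remarks}

An increasing sequence of stably causal spacetimes whose union is not
stably causal shows only that the usual proof of existence fails. A
maximal extension might still be reached by extending in a different
way. Proposition~\ref{P:rigid} excludes this for our example, by
listing all of its extensions.

The fractal in \cite{AMMNS} answers a different question of Geroch. It
gives an extendible spacetime that is maximal among those without
closed timelike curves, because no part of the removed set can be
restored. In Theorem~\ref{T:exist} some part can always be restored,
while parts arbitrarily close to $H$ must remain missing.

Geodesic completeness is also unstable in the fine topologies, as
Williams's examples on the torus show \cite[Chapter 7]{BEE}. Those
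examples do not bear on inextendibility, since every compact spacetime
is inextendible. In Theorem~\ref{T:unstable} the relevant geodesics are
incomplete both before and after the perturbation. Before it they
accumulate inside the spacetime, and after it they leave every compact
set.

Three cases are not settled here. We do not know whether every globally
hyperbolic spacetime has an extension that is maximal among globally
hyperbolic spacetimes. We do not know whether inextendibility is stable
at every distinguishing, strongly causal, or stably causal metric;
these conditions lie between those of Theorems~\ref{T:unstable}
and~\ref{T:stable}. Finally, our proof of Theorem~\ref{T:stable} uses
parallel transport and does not cover the fine $C^0$ topology.

\end{document}
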